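\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{leer}[prop]{}

\newcommand{\Top}{\mathcal{T}\!op}
\newcommand{\Topb}{\mathcal{T}\!op^{\ast}}
\newcommand{\Arr}{\mathcal{T}\!op^{\to}}
\newcommand{\Mon}{\mathcal{M}on}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\Alg}{\mathcal{A}lg_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fat}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
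\DeclareMathOperator{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}

\title{The classifying space adjunction for category objects\\ and iterated loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vogt proved that the classifying space functor on topological monoids becomes left adjoint to the Moore loop space functor once genuine homotopy equivalences are inverted. We extend this adjunction to all category objects in $k$-spaces and, for each finite $n$, to all algebras over the little $n$-cubes operad. In both cases it is induced by homotopy equivalences of function spaces, and we determine exactly where its unit and counit are invertible. No separation, base point or $CW$ conditions are imposed. We also show that the Str{\o}m model structure lifts to monoids, which Vogt left open, and to every other finitary category of structured spaces. The iterated case rests on a criterion for a natural weak homotopy equivalence to be a genuine one.
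\end{abstract}

\section{Introduction}

Throughout, $\Top$ is the category of $k$-spaces, with no separation axiom. We write $\Topb$ for based spaces, $\Arr$ for the category whose objects are maps $f:O\to X$ and whose morphisms are commutative squares, $\Mon$ for topological monoids, and $\Cat$ for category objects in $\Top$. We use the Str{\o}m model structure on $\Top$ (\cite{Strom}, \cite[Section 4.4]{MS}). Thus fibrations are Hurewicz fibrations, cofibrations are closed cofibrations, and homotopy equivalences and homotopy pullbacks are meant in the genuine sense. A morphism of structured spaces is a \textit{weak equivalence} if its underlying maps are homotopy equivalences in $\Top$. To keep the two notions apart, we call a weak homotopy equivalence a \textit{$q$-equivalence}.

Our starting point is the following result.

\begin{theo}[Vogt {\cite[Thms.~1.3, 4.5]{Vogt}}]\label{vogt}
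The localizations of $\Mon$ and $\Topb$ at the weak equivalences exist. The classifying space functor and the Moore loop space functor $\Omega'$ induce an adjunction $\Ho\Mon\rightleftarrows\Ho\Topb$, which comes from a natural homotopy equivalence of function spaces.
\end{theo}

Two points are left open in the introduction of \cite{Vogt}: whether the Str{\o}m structure lifts to $\Mon$, and how the results extend to arbitrary category objects. We settle both, and we also pass from single to iterated loop spaces. Section 2 answers the first question.

\begin{theo}\label{A}
Let $\cA$ be $\Mon$, $\Cat$, the category of algebras over any topological operad, or any other finitary category in the sense of \ref{finitary}. Then $\cA$ has a model structure in which a morphism is a weak equivalence or a fibration iff its underlying maps are homotopy equivalences or fibrations, respectively.
\end{theo}

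The underlying spaces of a category object $C$ are the spaces $N_kC$ of its nerve. Its classifying space is the fat realization $\fat{NC}$, which we consider together with the inclusion of the objects:
$$\bB:\Cat\to\Arr,\qquad \bB C=(N_0C\to\fat{NC}).$$
In the other direction, a map $f:O\to X$ has a \textit{Moore path category} $\Pi f$. Its space of objects is $O$, and its morphisms from $a$ to $b$ are the Moore paths from $f(a)$ to $f(b)$. If $O$ is a point, then $\Pi f=\Omega'X$.

\begin{defi}\label{grouplike}
(1) A simplicial space $Y$ is \textit{grouplike} if, whenever $[k]=V\cup V'$ and $V\cap V'=\{v\}$, the face maps exhibit $Y_k$ as the homotopy pullback of $Y_V\to Y_{\{v\}}\leftarrow Y_{V'}$. A category object is grouplike if its nerve is.

(2) A map $f:O\to X$ is \textit{numerably surjective} if $X$ has a numerable cover by sets whose inclusions into $X$ factor through $f$ up to homotopy.
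\end{defi}

A monoid $M$ is grouplike iff the monoid $[K,M]$ of free homotopy classes is a group for all spaces $K$, that is, iff $M$ has a homotopy inversion. A space is a \textit{Dold space} if it has a numerable cover by sets with nullhomotopic inclusions. So $\ast\to X$ is numerably surjective iff $X$ is a path-connected Dold space.

After constructing a cofibrant replacement in Section 3, we prove in Section 4:

\begin{theo}\label{B}
\begin{enumerate}
\item[(1)] There is a natural map
$$\lambda(C,f):\Cat(C,\Pi f)\longrightarrow\Arr(\bB C,f)$$
which is a homotopy equivalence if $C$ is cofibrant in $\Cat$. It is also one if $C$ is a cofibrant monoid and the source of $f$ is a point.
\item[(2)] The functors $\bB$ and $\Pi$ preserve weak equivalences and induce an adjunction
$$\Ho\bB:\Ho\Cat\rightleftarrows\Ho\Arr:\Ho\Pi.$$
\item[(3)] The unit at $C$ is invertible iff $C$ is grouplike. The counit at $f$ is invertible iff $f$ is numerably surjective. Each $\Pi f$ is grouplike and each $\bB C$ is numerably surjective.
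\end{enumerate}
\end{theo}

The monoid case of (1) gives Theorem \ref{vogt}; see Remark \ref{compare}.

Next let $1\le n<\infty$, and let $\Alg$ be the category of algebras in $\Top$ over the little $n$-cubes operad $\cC_n$. An algebra $A$ is \textit{grouplike} if $[K,A]$ is a group for all spaces $K$. We call a based space $X$ an \textit{$n$-Dold space} if $X,\Omega X,\dots,\Omega^{n-1}X$ are path-connected Dold spaces. Let $B^n$ be the $n$-fold delooping given by the two-sided bar construction (see \ref{Bn}).

\begin{theo}\label{C}
\begin{enumerate}
\item[(1)] There are a cofibrant replacement functor $Q$ on $\Alg$ and a natural homeomorphism $\Alg(QA,\Omega^nX)\cong\Topb(B^nA,X)$. It induces an adjunction
$$\Ho B^n:\Ho\Alg\rightleftarrows\Ho\Topb:\Ho\Omega^n.$$
\item[(2)] The unit $QA\to\Omega^nB^nA$ is a homotopy equivalence of spaces iff $A$ is grouplike.
\item[(3)] Each $B^nA$ is an $n$-Dold space. The counit $B^n\Omega^nX\to X$ is a homotopy equivalence of spaces iff $X$ is an $n$-Dold space.
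\end{enumerate}
\end{theo}

For $n\ge2$ the last condition is strictly stronger than being an $(n-1)$-connected Dold space (Example \ref{example}). We do not treat $n=\infty$.

Theorem \ref{C} is proved in Section 6. The main tool is Theorem \ref{whitehead}, a Whitehead theorem for functors. It says that a transformation between suitably constructed functors is a homotopy equivalence at $A$ as soon as it is a $q$-equivalence at all function objects $A^K$. Section 7 draws consequences for group completions and homotopy colimits.

\medskip
Let us describe the closest earlier work. Barthel and Riehl \cite{BR} construct model structures whose weak equivalences are the homotopy equivalences \emph{in} $\cA$, a smaller class than ours. For $\Delta$-generated spaces, which form a locally presentable category, liftings as in Theorem \ref{A} follow from \cite{GKR}; Gaucher \cite{Gaucher} carries this out for flows. That method does not apply to $k$-spaces. From \cite{BR} and from Bourke and Garner \cite{BG} we take the idea of regarding lifting functions as algebraic structure which can be composed. We obtain the free structures by counting points, so that no small object argument is needed.

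With $q$-equivalences in place of homotopy equivalences, Theorem \ref{C} is May's recognition principle (\cite{May}, \cite[Thm.~11.1]{Mandell}), and we use that result as an input. In the same setting Horel \cite{Horel} transfers a model structure to internal categories along the nerve, and the counterpart of Theorem \ref{B}(3) is the effectivity of groupoid objects \cite[Section 6.1.2]{Lurie}, from where Definition \ref{grouplike}(1) is taken.

Deloopings of grouplike objects up to genuine homotopy equivalence go back to Boardman and Vogt \cite[Ch.~VI]{BV} and to Segal \cite{Segal}, and we do not claim their existence as new. Meiwes proved a genuine form of May's approximation theorem for connected Dold spaces (see \cite{SV}). The criterion for the counit in the case of one object and one loop is due to Schwamberger and Vogt \cite{SV}. To our knowledge, Theorem \ref{A}, the two adjunctions in the Str{\o}m setting with the description of their images, and Theorem \ref{whitehead} are new.

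\section{Lifting the Str{\o}m model structure}

\begin{leer}\label{finitary}\textbf{Finitary categories:}
We call a category $\cA$ \textit{finitary} if it has a description of the following kind. An object is a family of spaces $UA=(A_j)_{j\in J}$, indexed by a fixed set, with a prescribed set of continuous operations
$$P\times A_{j_1}\times\dots\times A_{j_r}\to A_j .$$
Here $r\ge 0$ is finite and $P$ is a parameter space depending only on the operation. We also allow partial operations, defined on a subspace of such a product which is cut out by equations between total operations. The operations satisfy a prescribed set of equations. Morphisms are families of maps commuting with the operations, and $\cA(A,D)$ is topologized as a subspace of $\prod_j\Top(A_j,D_j)$.

Examples are $\Topb$, $\Arr$, $\Mon$, topological groups, algebras over an operad, and diagrams in a finitary category. So is $\Cat$: a category object is a simplicial space with partial operations inverse to the maps $Y_k\to Y_1\times_{Y_0}\dots\times_{Y_0}Y_1$.

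We use three evident properties of a finitary category.
\begin{enumerate}
\item[(a)] Limits exist and are formed on underlying spaces.
\item[(b)] For a space $K$ the function spaces $D_j^K$ form an object $D^K$, and $\cA(A,D^K)\cong\Top(K,\cA(A,D))$.
\item[(c)] A family of subsets which is closed under the operations is a subobject when given the subspace topologies in $\Top$.
\end{enumerate}
\end{leer}

Weak equivalences and fibrations in $\cA$ are defined on underlying spaces. Cofibrations are the morphisms with the left lifting property for trivial fibrations. We will apply Freyd's theorem \cite[V.6, Thm.~1]{MacLane}: a complete, locally small category has an initial object if there is a set of objects such that every object receives a morphism from one of them.

\begin{prop}\label{factor}
Each morphism $f:A\to D$ in a finitary category factors as $f=p\circ i$, where $p$ is a fibration and $i$ has the left lifting property for all fibrations. The same holds with trivial fibrations in both places.
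\end{prop}

\begin{proof}
For the first statement let $\cS$ be the following category. An object is a factorization $A\xrightarrow{i}E\xrightarrow{p}D$ of $f$ together with maps
$$\Lambda_j:\{(e,w)\in E_j\times D_j^I;\ p(e)=w(0)\}\times I\to E_j\qquad(j\in J)$$
such that $\Lambda_j(e,w,0)=e$ and $p\Lambda_j(e,w,t)=w(t)$. For the second statement an object carries in addition maps $s_j:D_j\to E_j$ and $H_j:E_j\times I\to E_j$ with
$$ps_j=\id,\qquad H_j(e,0)=e,\qquad H_j(e,1)=s_jp(e),\qquad pH_j(e,t)=p(e).$$
These maps need not be compatible with the operations of $\cA$. They make $p$ a fibration, respectively a trivial fibration. Morphisms of $\cS$ are morphisms of $\cA$ under $A$ and over $D$ which commute with the additional maps.

The category $\cS$ is complete. Its products are fibre products over $D$, with the additional maps defined coordinatewise, and its equalizers are those of $\cA$.

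Choose an infinite cardinal $\kappa$ which bounds the sizes of $J$, of the set of operations, of their parameter spaces, and of all $A_j$ and $D_j^I\times I$. Given $E$ in $\cS$, close the image of $A$ under the operations of $\cA$ and the maps $\Lambda_j(-,w,t)$. In the second case include the images of the $s_j$ and close under the $H_j(-,t)$ as well. There are at most $\kappa$ operations involved, each with finitely many arguments. So the closure has at most $\kappa$ points, and by (c) it is a subobject of $E$ in $\cS$. Up to isomorphism there is only a set of objects of this size. Hence $\cS$ has an initial object $A\xrightarrow{i}E\xrightarrow{p}D$.

It remains to prove the lifting property of $i$. By pulling back a lifting problem to $E$, it suffices to show the following: if $i=q\circ a$ and $q:X\to E$ is a fibration, respectively a trivial fibration, then $q$ has a section $\sigma$ with $\sigma i=a$.

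We make $A\xrightarrow{a}X\xrightarrow{pq}D$ an object of $\cS$. Since $q_j$ is a fibration of spaces, the homotopy $(x,w,t)\mapsto\Lambda_j(qx,w,t)$ has a lift $\Lambda'_j$ with $\Lambda'_j(x,w,0)=x$. In the second case $q_j$ is a trivial fibration, so $s_j$ has a lift $s'_j$. Since $X_j\times\partial I\subset X_j\times I$ is a cofibration, the homotopy $H_j(qx,t)$ then has a lift $H'_j$ which starts at $x$ and ends at $s'_jpq(x)$. With these choices $q$ is a morphism of $\cS$. As $E$ is initial, there is a morphism $\sigma:E\to X$ in $\cS$, and $q\sigma=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The cocones on a small diagram in $\cA$ form a complete category. Each cocone contains one of bounded size, generated by the images of the diagram. So colimits exist by Freyd's theorem. The retract and two-out-of-three axioms are clear, and all objects are fibrant.

Let $i:A\to E$ have the left lifting property for fibrations. Lifting against $A\to\ast$ gives $r:E\to A$ with $ri=\id$. Lifting against the fibration $E^I\to E\times E$ gives a homotopy $ir\simeq\id$. So $i$ is a trivial cofibration, and Proposition \ref{factor} provides both factorizations.

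Finally, factor a trivial cofibration $f$ as $pi$ with $p$ a fibration and $i$ as above. Then $p$ is trivial, so $f$ is a retract of $i$. Hence $f$ has the left lifting property for fibrations.
\end{proof}

\begin{coro}\label{enriched}
Let $i:A\to A'$ be a cofibration and $p:E\to D$ a fibration in $\cA$. Then
$$\cA(A',E)\to\cA(A,E)\times_{\cA(A,D)}\cA(A',D)$$
is a fibration, which is trivial if $i$ or $p$ is. If $A$ is cofibrant, then $\cA(A,-)$ takes weak equivalences to homotopy equivalences and $\Ho\cA(A,D)=\pi_0\cA(A,D)$. A weak equivalence of cofibrant objects is a homotopy equivalence in $\cA$.
\end{coro}

\begin{proof}
For a cofibration $K\to K'$ of spaces, $E^{K'}\to E^K\times_{D^K}D^{K'}$ is a fibration, trivial if $p$ or $K\to K'$ is, because this holds in $\Top$. Now (b) gives the first claim. The others follow from Ken Brown's lemma and the Whitehead theorem for model categories, since all objects are fibrant and $D^I$ is a path object.
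\end{proof}

\section{The bar resolution}

\begin{leer}\label{facts}\textbf{Realizations:}
For a simplicial space $Y$ we write $|Y|$ for the usual and $\fat Y$ for the fat realization. We call $Y$ \textit{good} if its degeneracies are cofibrations. The following facts are standard.
\begin{enumerate}
\item[(1)] The functor $|-|$ preserves finite products. If $Y$ is good, $\fat Y\to|Y|$ is a homotopy equivalence \cite[Appendix A]{Segal}.
\item[(2)] The fat realization takes degreewise homotopy equivalences to homotopy equivalences, and it has the homotopy type of a $CW$-complex if each $Y_k$ has \cite[Appendix A]{Segal}. It takes degreewise $q$-equivalences to $q$-equivalences \cite[Thm.~2.2]{ERW}. Sums and double mapping cylinders have the same three properties.
\item[(3)] If an augmentation $Y\to Y_{-1}$ has an extra degeneracy, then $|Y|\to Y_{-1}$ and $\fat Y\to Y_{-1}$ are \textit{shrinkable}, i.e.\ homotopy equivalences over $Y_{-1}$. A map which is shrinkable over each member of a numerable cover is shrinkable \cite[Section 3]{Dold}.
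\item[(4)] Let $Y'\to Y$ be a simplicial map such that, for each $[m]\to[k]$, the space $Y'_k$ is the homotopy pullback of $Y_k\to Y_m\leftarrow Y'_m$. Then $Y'_0$ is the homotopy pullback of $Y_0\to\fat Y\leftarrow\fat{Y'}$ (\cite{Puppe}, \cite[Prop.~1.6]{Segal}).
\item[(5)] The totalization of cosimplicial spaces takes Reedy trivial fibrations to trivial fibrations. It takes degreewise homotopy equivalences of Reedy fibrant objects to homotopy equivalences. This holds in any simplicial model category \cite[Ch.~18]{Hirsch}.
\end{enumerate}
\end{leer}

\begin{leer}\label{bar}\textbf{The construction:}
In this section $\cA$ is $\Mon$, $\Alg$ or $\Cat$. The functor $U:\cA\to\Top^J$ has a continuous left adjoint $F$. In the first two cases
$$FX=\coprod_{k\ge0}\cC(k)\times_{\Sigma_k}X^k,$$
where $\cC$ is the associative operad or $\cC_n$, and $X$ is unbased. For $\Cat$ we have $FX=\coprod_{k\ge 0}[k]\times X_k$, where the space $X_k$ is regarded as a category with identities only. Let $T=UF$ be the associated monad. An object $A$ has the simplicial resolution
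$$Z_q=FT^qUA .$$
Its degeneracies are obtained by applying $F$ to the $q$ maps $T^{q-1}UA\to T^qUA$ which insert the unit of $T$. We write $sT^qX\subset T^qX$ for the union of the images of these insertions.
\end{leer}

\begin{lem}\label{latch}
Each insertion $T^{q-1}X\to T^qX$ is a cofibration, and so is $sT^qX\subset T^qX$. The images of two insertions intersect in the image of the corresponding double insertion. For $\Mon$ and $\Cat$ all these maps are inclusions of open and closed subspaces.
\end{lem}

\begin{proof}
For $\Cat$, the $m$-th space of $T^qX$ is the sum of the spaces $X_{k_q}$ over all chains $[m]\to[k_1]\to\dots\to[k_q]$ in $\Delta$. The $i$-th insertion is the inclusion of the summands whose $i$-th arrow is an identity.

In the other two cases $T^qX$ is a sum, over the isomorphism classes of rooted trees $\tau$ with $q$ levels of vertices, of the spaces
$$\bigl(P_1\times\dots\times P_q\times X^{\mathrm{leaves}(\tau)}\bigr)/\Aut\tau .$$
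Here $P_i$ is the space of labellings of the vertices of level $i$ by operations of $\cC$. Let $P_i'\subset P_i$ consist of the labelling by identities if all vertices of level $i$ are unary, and let it be empty otherwise. The $i$-th insertion is the inclusion of the subspace where the $i$-th coordinate lies in $P'_i$.

If $P_i'$ is not empty, it is a fixed point of a convex set $\cC(1)^r$ on which $\Aut\tau$ acts by permuting factors. So each $(P_i,P'_i)$ is an equivariant NDR-pair. The product formula for NDR-pairs is equivariant, and equivariant NDR-pairs have NDR-pairs as orbit spaces. This gives the cofibrations, and the claim on intersections is clear from the description. For $\Mon$ the $P_i$ are discrete.
\end{proof}

\begin{prop}\label{Q}
The realization $|UZ_\bullet|$ underlies an object $QA$ of $\cA$, and
$$\cA(QA,D)\cong\Tot\cA(Z_\bullet,D).$$
The cosimplicial space on the right is Reedy fibrant. The object $QA$ is cofibrant, and the augmentation $QA\to A$ is a weak equivalence.
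\end{prop}

\begin{proof}
Since $|-|$ preserves finite products, the realization of any simplicial algebra $Z_\bullet$ is an algebra. For the same reason a map $|Z_\bullet|\to D$ is a homomorphism iff its restriction to each $Z_q\times\{t\}$, $t\in\Delta^q$, is one. This proves the first sentence for $\Mon$ and $\Alg$.

For a category object $C$ we must show that the spaces $X_m(C)=|N_mZ_\bullet|$ form a nerve. We have
$$N_mZ_q=\coprod_{[m]\to[k_0]\to\dots\to[k_q]}N_{k_q}C .$$
Define $X_{-1}(C)$ in the same way, omitting $[m]$ from the chains, and let $\ast$ be the terminal category. We claim that
$$X_m(C)\cong X_m(\ast)\times_{X_{-1}(\ast)}X_{-1}(C).$$
The corresponding formula holds before realization, and the base of that pullback is discrete in each degree. So the pullback is a degreewise closed simplicial subspace of the product. The claim holds for underlying sets, because realization of simplicial sets preserves pullbacks. It therefore suffices to know that $|Y'|\to|Y|$ is a closed map if $Y'\subset Y$ is degreewise closed. Let $G\subset|Y'|$ be closed, with preimages $G_p\subset Y'_p\times\Delta^p$. Its preimage in $Y_q\times\Delta^q$ is the union of the finitely many closed sets
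$$\{(y,\delta_\ast t);\ (\delta^\ast y,t)\in G_p\},\qquad \delta:[p]\to[q]\text{ injective}.$$
This proves the claim.

Now $X_\bullet(\ast)$ is the nerve of a category object over $X_{-1}(\ast)$, since realization of simplicial sets preserves finite limits. Hence its pullback $X_\bullet(C)$ is the nerve of a category object $QC$. Functors are the same as simplicial maps of nerves, which gives the formula for $\Cat(QC,D)$.

In all three cases $\cA(Z_q,D)=\Top^J(T^qUA,UD)$. By Lemma \ref{latch} the matching map is the restriction along the cofibration $sT^qUA\subset T^qUA$. So $\cA(Z_\bullet,D)$ is Reedy fibrant, and a trivial fibration $E\to D$ induces a Reedy trivial fibration. By \ref{facts}(5), $\cA(QA,E)\to\cA(QA,D)$ is then a trivial fibration, hence surjective. Thus $QA$ is cofibrant. Finally, the unit of $T$ is an extra degeneracy for $UZ_\bullet\to UA$.
\end{proof}

\section{The classifying space and the Moore path category functor}

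\begin{leer}\label{sing}\textbf{The singular space of a map:}
For $f:O\to X$ define a simplicial space $S_\bullet(f)$ by
$$S_k(f)=\Arr\bigl((\Delta^k_0\subset\Delta^k),f\bigr),$$
where $\Delta_0^k$ is the set of vertices. A point is a singular simplex of $X$ together with lifts of its vertices to $O$. Regarded as a functor to semisimplicial spaces, $S_\bullet$ is the enriched right adjoint of $Y\mapsto(Y_0\to\fat Y)$. We denote the unit and the nontrivial component of the counit by
$$\tau:Y\to S_\bullet(Y_0\to\fat Y),\qquad e(f):\fat{S_\bullet(f)}\to X .$$

A morphism $(O\to X)\to(O'\to X')$ is a cofibration in $\Arr$ if $O\to O'$ and $X\cup_OO'\to X'$ are cofibrations. In particular $\Delta^k_0\subset\Delta^k$ and all $\bB C$ are cofibrant. So $S_k$ takes weak equivalences to homotopy equivalences by Corollary \ref{enriched}.

We will repeatedly use the following observation. Let $P'\subset P$ be contractible $CW$-complexes with the same set of vertices $P_0$. Then $P'$ is a strong deformation retract of $P$, so the restriction
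\begin{equation}\tag{$\ast$}
\Arr\bigl((P_0\subset P),f\bigr)\to\Arr\bigl((P_0\subset P'),f\bigr)
\end{equation}
is a homotopy equivalence. This applies to the \textit{spine} of $\Delta^k$, the union of the edges from $i-1$ to $i$. For example, $S_k(\ast\to X)\simeq(\Omega X)^k$.
\end{leer}

\begin{leer}\label{eval}\textbf{The evaluation map:}
A Moore path is a pair $w$ consisting of a length $l\ge0$ and a map $[0,\infty)\to X$ which is constant from $l$ on. Composition in $\Pi f$ is the addition of paths, written from left to right. As in \cite[4.8]{Vogt}, we send composable paths $w_1,\dots,w_k$ of lengths $l_1,\dots,l_k$ to the singular simplex
$$(t_0,\dots,t_k)\mapsto(w_1+\dots+w_k)\Bigl(\sum_{i=1}^kt_i(l_1+\dots+l_i)\Bigr).$$
This defines a natural simplicial map $\alpha:N\Pi f\to S_\bullet(f)$.

The composite of $\alpha_k$ with the restriction to the spine rescales each path to length $1$. This is a homotopy equivalence, as one sees by changing the lengths linearly. Hence each $\alpha_k$ is a homotopy equivalence. Let $\ev:\bB\Pi f\to f$ be the adjoint of $\alpha$, and put
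$$\lambda(C,f)(g)=\ev\circ\bB g .$$
\end{leer}

\begin{lem}\label{free}
The map $\lambda(FX,f)$ is a homotopy equivalence if $FX$ is a free object of $\Cat$. The same holds if $FX$ is a free monoid and $f=(\ast\to Y)$.
\end{lem}

\begin{proof}
In $\Cat$ the map $\lambda(FX,f)$ is the product over $k$ of the maps $\Top(X_k,\lambda([k],f))$. The $CW$-complex $\fat{N[k]}$ is contractible, and the spine contains all its vertices. The composite of $\lambda([k],f)$ with the restriction $(\ast)$ to the spine is again the rescaling map. So $\lambda([k],f)$ is a homotopy equivalence.

For a free monoid consider the subspace $\Sigma_+X=S^1\wedge X_+$ of $\fat{NFX}$ given by the words of length one. The composite of $\lambda$ with the restriction to $\Sigma_+X$ is the rescaling map $\Top(X,\Omega'Y)\to\Top(X,\Omega Y)$. Both $\Sigma_+X$ and $\fat{NFX}$ are well-pointed, and $NFX$ is good. So it suffices to show that $\Sigma_+X\to|NFX|$ is a homotopy equivalence.

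Filter $NFX$ by total word length. Stage $1$ of the realization is $\Sigma_+X$. Stage $l$ arises from stage $l-1$ by attaching $X^l\times\Delta^l$ along $X^l\times(d_0\Delta^l\cup d_l\Delta^l)$. For $l\ge2$ the union of these two faces is contractible, so each further step is a trivial cofibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1) and (2)]
We treat $\cA=\Cat$ and $\cA=\Mon$ together. If $C$ is cofibrant, $QC\to C$ is a homotopy equivalence in $\cA$. Source and target of $\lambda$ are continuous functors of $C$, so we may replace $C$ by $QC$.

Since $N_mQC=|N_mZ_\bullet|$ and realizations commute with each other, $\bB QC=|\bB Z_\bullet|$. By Proposition \ref{Q} and naturality, $\lambda(QC,f)$ is the totalization of
$$\lambda(Z_\bullet,f):\cA(Z_\bullet,\Pi f)\to\Arr(\bB Z_\bullet,f).$$
This is a degreewise homotopy equivalence by Lemma \ref{free}, and its source is Reedy fibrant.

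For the target, fix $q$ and put $Y=NZ_q$. Let $Y'_m\subset Y_m$ be the part which is degenerate in the direction of $q$. It is open and closed by Lemma \ref{latch}. The $q$-th latching object of $\bB Z_\bullet$ is $Y'_0\to\fat{Y'}$. The space $\fat Y$ arises from $\fat{Y'}\cup Y_0$ by attaching the spaces $(Y_m\setminus Y'_m)\times\Delta^m$, $m\ge1$, along $(Y_m\setminus Y'_m)\times\partial\Delta^m$. So the latching map is a cofibration in $\Arr$, and the target is Reedy fibrant by Corollary \ref{enriched}. Now \ref{facts}(5) gives (1).

The functor $\bB$ preserves weak equivalences by \ref{facts}(2), and $\Pi$ does so because $\alpha$ is a degreewise homotopy equivalence. On path components, (1) says that $g\mapsto\ev\circ\bB g$ is a bijection $\Ho\Cat(C,\Pi f)\to\Ho\Arr(\bB C,f)$ for cofibrant $C$, and hence for all $C$. This is (2).
\end{proof}

\begin{rema}\label{compare}
Vogt's unitary homotopy homomorphisms are homomorphisms out of the Boardman--Vogt construction $WM$. If $M$ is well-pointed, then $\Mon(WM,-)$ preserves trivial fibrations by \cite[Prop.~2.7]{Vogt}. So $WM$ is cofibrant in our model structure, and the monoid case of Theorem \ref{B}(1), applied to $WM$, is his adjunction up to homotopy.
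\end{rema}

The last part of Theorem \ref{B} follows from two propositions, which we will use again in Section 5. For one object they are \cite[Prop.~1.5]{Segal} and \cite[Prop.~5.6]{SV}, and the first proof follows Segal's.

\begin{prop}\label{unit}
Each $S_\bullet(f)$ is grouplike. A simplicial space $Y$ is grouplike iff all maps $\tau_k:Y_k\to S_k(Y_0\to\fat Y)$ are homotopy equivalences.
\end{prop}

\begin{proof}
The vertex maps $S_k(f)\to O$ are fibrations. The map $S_k(f)\to S_V(f)\times_OS_{V'}(f)$ is the restriction $(\ast)$ to the one-point union of two faces. So $S_\bullet(f)$ is grouplike, and the ``if'' part follows.

Let $Y$ be grouplike. Let $Y'_k=Y_{k+1}$ be the simplicial space obtained by adding an initial vertex, and let $d:Y'\to Y$ omit this vertex. The hypothesis of \ref{facts}(4) holds for each $[0]\to[k]$ by Definition \ref{grouplike}. It then holds for each $[m]\to[k]$: precompose with some $[0]\to[m]$ and use the pasting law for homotopy pullbacks. Hence $Y_1$ is the homotopy pullback of $Y_0\to\fat Y\leftarrow\fat{Y'}$.

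The initial vertex defines a map $r:\fat{Y'}\to Y_0$, which is a homotopy equivalence by \ref{facts}(3). The formula $(y,t)\mapsto(y,(1-u,ut))$, $u\in I$, is a homotopy from $r$ to $\fat d$ in $\fat Y$. On $y\in Y'_0=Y_1$ it runs along the edge $y$. Therefore $Y_1$ maps by a homotopy equivalence to the homotopy pullback $S_1(Y_0\to\fat Y)$ of $Y_0\to\fat Y\leftarrow Y_0$, and up to reparametrization this map is $\tau_1$.

As $\tau_0=\id$, induction with $V=\{0,\dots,k-1\}$ and $V'=\{k-1,k\}$ finishes the proof.
\end{proof}

\begin{prop}\label{counit}
For each semisimplicial space $Y$ the map $Y_0\to\fat Y$ is numerably surjective. A map $f:O\to X$ is numerably surjective iff $e(f):\fat{S_\bullet(f)}\to X$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Arrange the barycentric coordinates of a point of $\fat Y$ as $t_{(0)}\ge t_{(1)}\ge\dots$, and continue with zeros. The functions $u_j=(j+1)(t_{(j)}-t_{(j+1)})$, $j\ge0$, are well defined and continuous, and their sum is $1$. So the open sets $W_j=\{u_j>0\}$ form a numerable cover (see \cite{SV}). On $W_j$ the $j+1$ vertices with the largest coordinates are well defined. Moving linearly to the first of them deforms the inclusion of $W_j$ into $Y_0$. This proves the first claim.

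Suppose $f\to f'$ is a morphism in $\Arr$ which is a homotopy equivalence on targets. If $f$ is numerably surjective, so is $f'$: pull back the cover along a homotopy inverse. This gives the ``if'' part.

Conversely, let $f$ be numerably surjective. Replacing $O$ by the mapping path space, we may assume that $f$ is a fibration. It then has sections over the members of a numerable open cover. Let $E_k=O\times_X\dots\times_XO$, with $k+1$ factors. The inclusion $E_k\to S_k(f)$ of the constant simplices is the pullback of the homotopy equivalence $X\to X^{\Delta^k}$ along the fibration $S_k(f)\to X^{\Delta^k}$. So it is a homotopy equivalence, and it suffices to consider $\fat{E_\bullet}\to X$. A section of $f$ over an open set $W$ provides an extra degeneracy over $W$. By \ref{facts}(3), $\fat{E_\bullet}\to X$ is shrinkable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
The counit is the identity on $O$ and is $e(f)\circ\fat\alpha$ on targets. Since $\fat\alpha$ is a homotopy equivalence, Proposition \ref{counit} applies.

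For cofibrant $C$ the unit is represented by a functor $\mu:C\to\Pi\bB C$ with $\lambda(\mu)\simeq\id$. Passing to adjoints as in \ref{sing}, we get $\alpha_k\circ N_k\mu\simeq\tau_k$ for all $k$. So $\mu$ is a weak equivalence iff $C$ is grouplike, by Proposition \ref{unit}. The last sentence of (3) follows from the first statements of the two propositions.
\end{proof}

\section{From weak to genuine homotopy equivalences}

Let $\cA$ be a finitary category. All functors $\cA\to\Top$ in this section are continuous.

\begin{defi}\label{constructible}
The \textit{constructible} functors $\cA\to\Top$ form the smallest class with the following properties.
\begin{enumerate}
\item[(1)] It contains the functors $A\mapsto A_j$ and the constant functors whose value has the homotopy type of a $CW$-complex.
\item[(2)] It is closed under finite products, arbitrary sums, double mapping cylinders and fat realizations.
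\item[(3)] If a natural transformation $\Phi\to\Psi$ consists of homotopy equivalences and one of $\Phi,\Psi$ belongs to the class, so does the other.
\item[(4)] If $\Phi$ belongs to the class and has a natural base point and path-connected values, then $\Omega\Phi$ belongs to the class.
\end{enumerate}
\end{defi}

\begin{theo}\label{whitehead}
\begin{enumerate}
\item[(1)] Let $\theta:\Phi\to\Psi$ be a natural transformation of constructible functors and $A$ an object of $\cA$. If $\theta(A^K)$ is a $q$-equivalence for all spaces $K$, then $\theta(A)$ is a homotopy equivalence.
\item[(2)] If a constructible functor has a natural base point and path-connected values, then its values are Dold spaces.
\end{enumerate}
\end{theo}

We will rebuild $\Phi(A)$ from $CW$-approximations of the spaces $\Phi(A^K)$. Fix $A$. Choose a small full subcategory $\cK\subset\Top$ which contains a point and all spaces $A_j^{\Delta^k}$ and is closed under finite products. We regard $\cK$ as a \emph{discrete} category. For a functor $G:\cK^{\op}\to\Top$ put
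$$RG=\Bigl|\,[q]\mapsto\coprod_{K_0\to\dots\to K_q}K_0\times G(K_q)\,\Bigr| .$$
Part (3) of the next lemma is a homotopical form of a fact familiar from algebraic theories, namely that left Kan extensions of product-preserving functors preserve products.

\begin{lem}\label{R}
\begin{enumerate}
\item[(1)] The functor $R$ commutes with colimits and with products by a fixed space. It takes objectwise homotopy equivalences to homotopy equivalences.
\item[(2)] For $K$ in $\cK$ the evaluation $R\,\cK(-,K)\to K$ is a homotopy equivalence. In particular, $R(\ast)$ is contractible.
\item[(3)] The map $R(G\times G')\to RG\times RG'$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\Top$ is cartesian closed and the simplicial space defining $RG$ is good. In (2) there is an extra degeneracy.

For (3) note that $RG=|N\mathcal E(G)|$ for a category object $\mathcal E(G)$. Its objects are the triples $(K,x,g)$ with $x\in K$ and $g\in G(K)$. A map $\varphi:K\to K'$ gives morphisms $(K,x,\varphi^\ast g')\to(K',\varphi x,g')$. The map in (3) is induced by the evident functor $\delta:\mathcal E(G\times G')\to\mathcal E(G)\times\mathcal E(G')$. Define a continuous functor $\rho$ in the other direction by
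$$\rho\bigl((K,x,g),(K',x',g')\bigr)=\bigl(K\times K',(x,x'),(\mathrm{pr}_1^\ast g,\mathrm{pr}_2^\ast g')\bigr).$$
The diagonals and the projections are continuous natural transformations $\id\to\rho\delta$ and $\delta\rho\to\id$. They induce the required homotopies.
\end{proof}

\begin{leer}\textbf{The assembly map:}
A \textit{model} of $\Phi$ is a functor $G:\cK^{\op}\to\Top$ whose values have the homotopy type of $CW$-complexes, together with a natural $q$-equivalence $\gamma:G(K)\to\Phi(A^K)$. Its \textit{assembly map}
$$RG\to\Phi(A)$$
sends the simplex indexed by $(K_0\to\dots\to K_q,x,g)$ to the point $\Phi(\ev_y)(\gamma g)$. Here $y\in K_q$ is the image of $x$, and $\ev_y:A^{K_q}\to A$ is the evaluation at $y$. The assembly map is continuous because $\Phi$ is a continuous functor.

Let $\Gamma X=\fat{\Sing X}$ be the fat realization of the singular simplicial set. Then $\Gamma\Phi(A^{-})$ is a model. Any model $G$ is connected to it by maps of models $G\leftarrow\Gamma G\to\Gamma\Phi(A^-)$, and these are objectwise homotopy equivalences by Whitehead's theorem. So, by Lemma \ref{R}(1), if the assembly map of one model is a homotopy equivalence, then that of every model is. In this case we say that $\Phi$ \textit{assembles}.
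\end{leer}

\begin{lem}\label{loops}
Suppose that $\Phi$ assembles and has a natural base point and path-connected values. Then $\Omega\Phi$ assembles, and $\Phi(A)$ is a Dold space.
\end{lem}

\begin{proof}
First let $X$ be any path-connected based space. We claim that $\fat{S_\bullet(\ast\to X)}\to X$ is a $q$-equivalence. Both sides preserve $q$-equivalences, so we may assume that $X$ is a connected $CW$-complex. Then $X$ is a Dold space \cite[Prop.~6.7]{Dold}, and Proposition \ref{counit} applies.

Now put
$$G_k(K)=\Gamma S_k\bigl(\ast\to\Phi(A^K)\bigr),\qquad Y_k=RG_k .$$
By the claim and \ref{facts}(2), $\fat{G_\bullet}$ is a model of $\Phi$. So its assembly map
$$\beta:\fat Y=R\fat{G_\bullet}\to\Phi(A)$$
is a homotopy equivalence. It sends $Y_0=R(\ast)\times\Gamma(\ast)$, which is contractible, to the base point. Thus $\beta$ is a weak equivalence from $Y_0\to\fat Y$ to $\ast\to\Phi(A)$ in $\Arr$. By Proposition \ref{counit} and its proof, $\ast\to\Phi(A)$ is numerably surjective. So $\Phi(A)$ is a Dold space.

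Let $[k]=V\cup V'$ be as in Definition \ref{grouplike}. The map $G_k\to G_V\times G_{V'}$ is objectwise a $q$-equivalence by Proposition \ref{unit}, and hence objectwise a homotopy equivalence. By Lemma \ref{R}, $Y_k\to Y_V\times Y_{V'}$ is a homotopy equivalence. As $Y_0$ is contractible, $Y$ is grouplike. By Proposition \ref{unit} the composite
$$RG_1=Y_1\xrightarrow{\ \tau_1\ }S_1(Y_0\to\fat Y)\xrightarrow{S_1(\beta)}S_1(\ast\to\Phi(A))=\Omega\Phi(A)$$
is a homotopy equivalence. On the simplex indexed by $(K_0\to\dots\to K_q,x,g)$ its value is the image under $\Phi(\ev_y)$ of the loop in $\Phi(A^{K_q})$ given by $g$. So it is the assembly map of the model $G_1$ of $\Omega\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whitehead}]
We check that the functors which assemble have the four properties of Definition \ref{constructible}.

(1) A constant functor with value $P$ of $CW$ homotopy type is its own model, and its assembly map is the projection $R(\ast)\times P\to P$.

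For the $j$-th underlying space put $X=A_j$. Then $\Sing_k(X^K)=\cK(K,X^{\Delta^k})$. So the assembly map of the model $\Gamma(X^-)$ is the composite
$$\fat{[k]\mapsto R\,\cK(-,X^{\Delta^k})}\to\fat{[k]\mapsto X^{\Delta^k}}\to X .$$
The first map is a homotopy equivalence by Lemma \ref{R}(2). The constant simplices give a homotopy equivalence $X\times\fat\ast\to\fat{X^{\Delta^\bullet}}$, and its composite with the second map is the projection. So the second map is a homotopy equivalence too.

(2) A product of two models is a model of the product, and Lemma \ref{R}(3) applies. For sums, double mapping cylinders and fat realizations, apply the same construction to the functorial models $\Gamma\Phi(A^-)$. By \ref{facts}(2) the result is a model. By Lemma \ref{R}(1) its assembly map is obtained by applying the construction to the given assembly maps. So it is a homotopy equivalence by \ref{facts}(2).

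(3) Let $\theta:\Phi\to\Psi$ be a $q$-equivalence at each $A^K$. A model $G$ of $\Phi$ is then a model of $\Psi$, with assembly map
$$RG\to\Phi(A)\xrightarrow{\theta(A)}\Psi(A).$$
If $\theta(A)$ is a homotopy equivalence, it follows that $\Phi$ assembles iff $\Psi$ does.

(4) This is Lemma \ref{loops}.

Hence every constructible functor assembles. The composite displayed in (3) now proves the first part of the theorem. Since $A$ was arbitrary, Lemma \ref{loops} proves the second.
\end{proof}

\section{The iterated classifying space and loop space functors}

\begin{leer}\label{Bn}\textbf{The functor $B^n$:}
Let $\cA=\Alg$, with $F$, $T$ and $Q$ as in Section 3, and write $\Sigma^n_+X=S^n\wedge X_+$. A map $A\to\Omega^nX$ is a homomorphism iff the two induced maps $TA\to\Omega^nX$ agree. So $\Omega^n:\Topb\to\Alg$ has an enriched left adjoint $L$, where $LA$ is the coequalizer of the corresponding pair $\Sigma^n_+TA\rightrightarrows\Sigma^n_+A$. We have $LF=\Sigma^n_+$. By the formula of Proposition \ref{Q}, which holds for all simplicial algebras, $L$ commutes with realization. We put
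$$B^nA=LQA=|\Sigma^n_+T^\bullet A| .$$
This is May's bar construction \cite{May}, formed with the monad on unbased spaces. Let $\eta(A):QA\to\Omega^nB^nA$ be the unit of the adjunction at $QA$.
\end{leer}

We use the classical recognition principle in the following form (\cite{May}, \cite[Thm.~11.1]{Mandell}). Consider $\cC_n$-algebras in weak Hausdorff $k$-spaces, with the model structure given by $q$-equivalences and Serre fibrations. If $A'$ is cofibrant in that structure and $\pi_0A'$ is a group, then the unit $A'\to\Omega^nLA'$ is a $q$-equivalence.

\begin{lem}\label{classical}
For each $A$ in $\Alg$ the space $B^nA$ is $(n-1)$-connected. If $\pi_0A$ is a group, $\eta(A)$ is a $q$-equivalence.
\end{lem}

\begin{proof}
Let $T_0$ be the monad of the operad $|\Sing\cC_n|$, and let $A_0$ be the $T_0$-algebra $|\Sing A|$. The map of monads $T_0\to T$ defines a bar construction $A'=|FT_0^\bullet A_0|$ and a homomorphism $A'\to QA$.

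The symmetric groups act freely on the Hausdorff spaces $\cC_n(k)$ and $|\Sing\cC_n(k)|$. So the orbit maps in the definitions of $T$ and $T_0$ are coverings. It follows that both monads preserve $q$-equivalences and that $T_0X\to TX$ is always a $q$-equivalence. Moreover, $T_0^qA_0$ is the realization of a simplicial set, and the insertions of units are inclusions of subcomplexes. Together with Lemma \ref{latch}, this shows that the simplicial spaces defining $A'$, $QA$, $LA'$ and $B^nA$ are good. By \ref{facts}(1) and (2), the maps
$$A'\to QA\qquad\text{and}\qquad LA'=|\Sigma^n_+T_0^\bullet A_0|\to B^nA$$
are $q$-equivalences.

The skeletal filtration builds $A'$ by attaching free algebras along the $CW$-pairs
$$\bigl(T_0^qA_0\times\Delta^q,\ \ sT_0^qA_0\times\Delta^q\cup T_0^qA_0\times\partial\Delta^q\bigr).$$
Being the realization of a good simplicial weak Hausdorff space, $A'$ is weak Hausdorff. So $A'$ is cofibrant in the classical model structure. Likewise $LA'$ is built from a point by attaching cells of dimension at least $n$. Hence it is $(n-1)$-connected and weak Hausdorff, and it is also the value of the left adjoint formed in weak Hausdorff spaces. Both claims now follow from the recognition principle and the naturality of the unit.
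\end{proof}

\begin{lem}\label{Bconstr}
The functors $UQ$ and $\Omega^jB^n$, $0\le j\le n$, are constructible.
\end{lem}

\begin{proof}
For $UQ$ use the homotopy equivalence $UQA\to UA$.

Let $\Phi$ be constructible. The double mapping cylinder of $\ast\leftarrow\Phi\to S^n\times\Phi$ maps to $\Sigma^n_+\Phi$ by a natural homotopy equivalence. So $\Sigma^n_+\Phi$ is constructible.

Next we show that $T\Phi$ is constructible. The space $\cC_n(k)$ has the homotopy type of a $CW$-complex, since it is homotopy equivalent to a configuration space \cite[Thm.~4.8]{May}. Let $E=\fat{[q]\mapsto\Sigma_k^{q+1}}$, a contractible free $\Sigma_k$-space. The functor
$$(E\times\cC_n(k))\times_{\Sigma_k}\Phi^k=\fat{[q]\mapsto\Sigma_k^q\times\cC_n(k)\times\Phi^k}$$
is constructible. The map $(E\times\cC_n(k))/\Sigma_k\to\cC_n(k)/\Sigma_k$ is a bundle with contractible fibre over a metrizable space, so it is shrinkable by \ref{facts}(3). Pulling back, we see that $E\times\cC_n(k)\to\cC_n(k)$ is an equivariant homotopy equivalence. Hence $\cC_n(k)\times_{\Sigma_k}\Phi^k$ is constructible, and so is the sum $T\Phi$.

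Thus each $\Sigma^n_+T^qU$ is constructible. The simplicial space $\Sigma^n_+T^\bullet A$ is good, so $B^n$ is constructible by \ref{facts}(1). For $j<n$ the values of $\Omega^jB^n$ are path-connected by Lemma \ref{classical}. Now apply \ref{constructible}(4) repeatedly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Since $S^n$ is cofibrant in $\Topb$, the functor $\Omega^n$ preserves fibrations and weak equivalences by Corollary \ref{enriched}. So $(L,\Omega^n)$ is a Quillen pair for the structures of Theorem \ref{A}. By Proposition \ref{Q}, $B^n=LQ$ is its left derived functor.

(2) Loop spaces are grouplike, and being grouplike is invariant under weak equivalences. So the condition is necessary. If $A$ is grouplike, then $\pi_0(A^K)=[K,A]$ is a group for every $K$. By Lemma \ref{classical} each $\eta(A^K)$ is a $q$-equivalence. By Lemma \ref{Bconstr} and Theorem \ref{whitehead}(1), $\eta(A)$ is a homotopy equivalence.

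(3) By Lemmas \ref{classical} and \ref{Bconstr} and Theorem \ref{whitehead}(2), $B^nA$ is an $n$-Dold space. This property is invariant under weak equivalences in $\Topb$, so the condition on $X$ is necessary.

Let $\varepsilon:B^n\Omega^nX\to X$ be the counit. The composite $\Omega^n\varepsilon\circ\eta(\Omega^nX)$ is the augmentation $Q\Omega^nX\to\Omega^nX$. So $\Omega^n\varepsilon$ is a homotopy equivalence by (2). A based map $h$ of path-connected Dold spaces is a homotopy equivalence if $\Omega h$ is. This is a theorem of Allaud \cite{Allaud}; it also follows from Proposition \ref{counit}, since $S_k(\ast\to X)\simeq(\Omega X)^k$ naturally. If $X$ is an $n$-Dold space, we apply it in turn to $\Omega^{n-1}\varepsilon,\dots,\Omega\varepsilon,\varepsilon$.
\end{proof}

\section{Immediate consequences}

\textbf{The images of the two adjunctions:}
An adjunction restricts to an equivalence between the objects with invertible unit and those with invertible counit. So Theorems \ref{B} and \ref{C} give

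\begin{coro}
The functors $\bB$ and $\Pi$ induce an equivalence between the full subcategories of grouplike objects in $\Ho\Cat$ and of numerably surjective maps in $\Ho\Arr$. The functors $B^n$ and $\Omega^n$ induce an equivalence between the full subcategories of grouplike objects in $\Ho\Alg$ and of $n$-Dold spaces in $\Ho\Topb$.\qed
\end{coro}

\begin{exam}\label{example}
Let $G$ be the product of countably infinitely many circles. It is path-connected. It is not a Dold space, because each nonempty open set contains a translate of a coordinate circle, which is essential in $G$. As an abelian topological group, $G$ is a grouplike $\cC_{n-1}$-algebra for every $n\ge2$.

By Theorem \ref{C}, $X=B^{n-1}G$ is an $(n-1)$-Dold space with $\Omega^{n-1}X\simeq G$. So $X$ is an $(n-1)$-connected Dold space, but $B^n\Omega^nX\to X$ is not a homotopy equivalence.
\end{exam}

\textbf{Group completion:}
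The next result extends \cite[Thm.~1.10]{Vogt} to our two settings, and from homotopy classes to function spaces.

\begin{prop}
Let $\cA$ be $\Cat$ or $\Alg$. Let $\mu:A\to\widehat A$ be a morphism of cofibrant objects which represents the unit of the adjunction. Then $\widehat A$ is grouplike, and
$$\mu^\ast:\cA(\widehat A,D)\to\cA(A,D)$$
is a homotopy equivalence for each grouplike $D$.
\end{prop}

\begin{proof}
The values of the right adjoint are grouplike. The counit is invertible on the values of the left adjoint. By a triangle identity, the left adjoint therefore inverts $\mu$. Hence $\mu$ induces a bijection on morphisms in $\Ho\cA$ into any value of the right adjoint, and thus into any grouplike object. For each space $K$ the object $D^K$ is grouplike, and $\Ho\cA(A,D^K)=[K,\cA(A,D)]$. The Yoneda lemma in $\Ho\Top$ gives the result.
\end{proof}

\textbf{Maps of iterated loop spaces:}
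The following is the $n$-fold form of \cite[Prop.~1.11(2)]{Vogt}.

\begin{prop}
For a well-pointed $n$-Dold space $X$ and any based space $Y$, the functor $\Omega^n$ induces a homotopy equivalence $\Topb(X,Y)\to\Alg(Q\Omega^nX,\Omega^nY)$.
\end{prop}

\begin{proof}
Under the homeomorphism of Theorem \ref{C}(1) this map is composition with the counit $B^n\Omega^nX\to X$. The counit is a weak equivalence of cofibrant objects, so it is a based homotopy equivalence.
\end{proof}

\textbf{Diagrams:}
If $\cA$ is finitary and $\mathcal D$ is a small category, then $\cA^{\mathcal D}$ is finitary. So it has a model structure with objectwise weak equivalences and fibrations. The functor $\colim$ is then a left Quillen functor, and its left derived functor is the homotopy colimit.

\begin{prop}
The adjunction of Theorem \ref{C} lifts to $\Ho(\Alg^{\mathcal D})\rightleftarrows\Ho((\Topb)^{\mathcal D})$, and $B^n$ preserves homotopy colimits up to natural isomorphism in $\Ho\Topb$.
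\end{prop}

\begin{proof}
Applied objectwise, $(L,\Omega^n)$ is a Quillen pair, and $L$ commutes with colimits. Evaluation at an object of $\mathcal D$ has a right adjoint given by products, and this right adjoint preserves trivial fibrations. So cofibrant diagrams are objectwise cofibrant. Hence the left derived functor of $L$ on diagrams is $B^n$, applied objectwise.
\end{proof}

\end{document}
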